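\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The contact process with stirring: monotonicity of the critical value in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the contact process on $\Z^d$ in which neighboring sites also exchange their states, at a speed governed by a parameter $\sv$. The critical birth rate $\lambda_c(\sv)$ is known to approach its mean-field value as $\sv\to\infty$. We prove that it is strictly decreasing on the whole half-line $\sv\ge0$ when $d\ge10$, and for all large $\sv$ when $d\ge4$. The proof carries over to the lattice the method of Schapira and Valesin for dynamic regular graphs, which combines a growth index with a Russo-type formula. We also obtain, for all $d\ge3$ and $\sv\ge0$, an upper bound on $\lambda_c(\sv)$ whose first correction to the mean-field value is exact both as $d\to\infty$ and as $\sv\to\infty$. Without stirring, it improves Griffeath's bound for the usual contact process.
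\end{abstract}

\section{Introduction}

Does faster mixing of a population always lower its epidemic threshold? Schapira and Valesin~\cite{SV} gave a positive answer for the contact process on a random regular graph whose edges are switched over time, settling a question from~\cite{SOV}. Here we take up the same question for the classical lattice model of a moving population, the contact process with stirring. We answer it in all dimensions $d\ge10$.

\subsection{Contact process with stirring}

Throughout, $d\ge3$ and $D:=2d$. The \textbf{contact process with stirring} with rates $(\lambda,\delta,\sv)$ is a Markov chain $(\xi_t)_{t\ge0}$ on the finite subsets of $\Z^d$, whose elements we call particles. Each particle dies at rate $\delta>0$, and gives birth onto each empty neighboring site at rate $\lambda/D>0$. In addition, the states of the two endpoints of each edge are exchanged at rate $\sv/D\ge0$. The process \textbf{survives} if, started from $\{0\}$, it has a positive probability of never being empty. The \textbf{critical value} is
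\[
\lambda_c(\sv):=\inf\{\lambda:\ \text{the process with rates }(\lambda,1,\sv)\text{ survives}\}.
\]

The model is a basic example in the theory of particle systems with rapid stirring~\cite{DFL,DN}, and Durrett and Neuhauser~\cite{DN} proved that $\lambda_c(\sv)\to1$ as $\sv\to\infty$. Let $g=g(d)$ be the expected number of returns to the origin of simple random walk on $\Z^d$. Following work of Konno~\cite{Konno} and Katori~\cite{Katori}, Berezin and Mytnik~\cite{BM} showed that, in the present normalization,
\begin{equation}\label{eq_BM}
\lambda_c(\sv)-1\sim g/\sv\qquad\text{as }\sv\to\infty.
\end{equation}

One expects $\lambda_c$ to decrease with $\sv$, because stirring separates parents from their offspring, so that fewer births are blocked. However, an exchange can also bring two particles together, and in the graphical construction it can destroy an infection path as well as create one. Estimates such as~\eqref{eq_BM} only compare well separated values of $\sv$. To our knowledge, monotonicity has not been proved on any interval, in any dimension.

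\subsection{Main results}

\begin{theorem}\label{thm_mono}
The function $\sv\mapsto\lambda_c(\sv)$ is continuous, and the following holds.
\begin{itemize}
\item[(i)] If $d\ge10$, it is strictly decreasing on $[0,\infty)$.
\item[(ii)] If $4\le d\le9$, there exists $\sv_0<\infty$ such that it is strictly decreasing on $[\sv_0,\infty)$.
\end{itemize}
\end{theorem}

The theorem leaves open the dimensions $d\le3$, and slow stirring for $4\le d\le9$ (see however Remark~\ref{rem_other}). Its proof requires a precise upper bound on the critical value, which is our second result.

\begin{theorem}\label{thm_bound}
For all $d\ge3$ and $\sv\ge0$,
\[
\lambda_c(\sv)\le\left(1+\frac g2\cdot\frac{\lambda_c(\sv)}{\lambda_c(\sv)+\sv}\right)^2\le\left(1+\frac g2\right)^2.
\]
\end{theorem}

As $\sv\to\infty$, this matches~\eqref{eq_BM}. For $\sv=0$, Griffeath's bound~\cite{Griffeath} reads $\lambda_c(0)\le(1+g)/(1-g)$. In terms of the usual infection rate per edge on $\Z^3$, it gives $0.523$, whereas Theorem~\ref{thm_bound} gives $0.264$. Since $g\sim1/D$ as $d\to\infty$, our bound also matches, to first order in $1/D$, the standard lower bound $\lambda_c(0)\ge D/(D-1)$.

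\subsection{Methods of proof and organization}

The plan comes from~\cite{SV}. The expected number of particles is sub-multiplicative in time. It therefore defines a growth index, which locates the critical value and can be studied through a Russo-type formula. In~\cite{SV}, the dynamics of the graph splits a group of particles into two groups that never interact again, so every term of that formula is non-negative. On the lattice the terms have both signs, and we have to compare them.

To do so, we differentiate in the direction that trades stirring for births, keeping $\lambda+\sv=1$. The derivative then involves one unknown quantity: the mean proportion $a$ of occupied sites among the neighbors of a pivotal particle. Informally, the critical death rate $\delta_c(\lambda)$ has slope $1-2a$, and monotonicity amounts to
\[
2a>1-\delta_c(\lambda)/\lambda.
\]
In high dimensions, both $a$ and the right-hand side should be close to $\lambda/D$, which leaves a factor $2$ to spare. We bound $a$ from below by making a particle stay next to the pivotal one. The main point is that, by duality, the error in this operation is bounded by a multiple of $a$ itself. We bound the right-hand side by showing that a regularized Newtonian capacity of $\xi_t$ is a submartingale. No lace expansion is involved.

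Section~\ref{s_prelim} introduces the graphical construction and the growth index. Section~\ref{s_index} states three estimates, deduces both theorems from them, and proves the derivative formulas. The other two estimates are proved in Sections~\ref{s_pivotal} and~\ref{s_capacity}. Two auxiliary lemmas are proved in the Appendix.

\subsection{Related works}

Rapid stirring in dimension two is studied in~\cite{Konno,LV}, and the critical curve in dimension one is computed numerically in~\cite{DOS}. Other models in which the infection is affected by motion, or by a changing graph, appear in~\cite{Gracar,LR,SOV}.

Besides~\cite{SV}, we borrow the following ideas. Sturm and Swart~\cite{SS} expressed the derivative of the growth rate with respect to the death rate through two independent configurations that meet in a single site. Comparing partial derivatives in order to control a critical curve is the method of Aizenman and Grimmett~\cite{AG}. Our proof that the growth index detects survival adapts that of Swart~\cite{Swart}; see~\cite{CS} for sharpness results for general additive systems. The use of the Green function to prove survival goes back to the second moment arguments of~\cite{Griffeath,HL}. Griffeath's bound is $1+2g+O(g^2)$, so it loses exactly the factor $2$ that we have to spare.

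\section{Preliminaries on the process with stirring}\label{s_prelim}

\subsection{Construction and duality}

We write $x\sim y$ for neighbors, and sums over $x\sim y$ run over ordered pairs. We abbreviate $A\cup\{y\}$ and $A\setminus\{x\}$ to $A\cup y$ and $A\setminus x$. Set
\[
\partial A:=\{(x,y):\ x\in A,\ y\notin A,\ x\sim y\}.
\]
The generator of the process is
\begin{align*}
Lf(A)={}&\delta\sum_{x\in A}[f(A\setminus x)-f(A)]+\frac\lambda D\sum_{(x,y)\in\partial A}[f(A\cup y)-f(A)]\\
&+\frac{\sv}{D}\sum_{(x,y)\in\partial A}[f((A\cup y)\setminus x)-f(A)].
\end{align*}
The number of particles is dominated by a Yule process of rate $\lambda$. Hence its moments are bounded, locally uniformly in time and in the rates, and Dynkin's formula applies to functions with $|f(A)|\le C|A|$.

We construct the process from independent Poisson processes of \textbf{marks}: \textbf{deaths} at rate $\delta$ on each site, \textbf{arrows} at rate $\lambda/D$ on each oriented edge, and \textbf{swaps} at rate $\sv/D$ on each unoriented edge. A path moves forward in time and cannot cross a death. It may follow any arrow leaving its position, and it must follow every swap involving its position. We write $(x,s)\to(y,t)$ if a path joins these two points, and set
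\[
\xi^A_t:=\{y:\ (x,0)\to(y,t)\text{ for some }x\in A\},\qquad \xi_t:=\xi_t^{\{0\}}.
\]
The construction is \textbf{additive}: $\xi_t^{A\cup B}=\xi^A_t\cup\xi^B_t$. Its law is unchanged when time and arrows are reversed. This gives \textbf{self-duality}: the set $\{y:(y,t)\to(z,T)\}$ has the law of $z+\xi_{T-t}$.

We will often use the Mecke formula for Poisson processes~\cite[Theorem~4.1]{LP}. For a given kind of mark, it says that the expected number of marks of that kind having some property equals their rate times the integral over $s$ of the probability that a mark added at time $s$ has this property.

\subsection{Sub-multiplicativity and the growth index}

Let $F(t):=\E|\xi_t|$ and $h_t(A):=\E|\xi^A_t|$. By additivity,
\begin{equation}\label{eq_incr}
0\le h_t(A\cup y)-h_t(A)\le F(t).
\end{equation}
Thus $h_t(A)\le|A|F(t)$, and the Markov property gives $F(s+t)\le F(s)F(t)$. By Fekete's lemma, we can define the \textbf{growth index}
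\[
\varphi=\varphi(\lambda,\delta,\sv):=\inf_{t>0}F(t)^{1/t}=\lim_{t\to\infty}F(t)^{1/t}.
\]
It is non-increasing in $\delta$. The following lemma is proved in the Appendix.

\begin{lemma}\label{lem_index}
\begin{itemize}
\item[(a)] If $\varphi<1$, the process does not survive.
\item[(b)] If $\delta\ge\lambda$, then $\varphi<1$.
\item[(c)] If $\varphi(\lambda,\delta,\sv)\ge1$ and $0<\eta<\delta$, then the process with rates $(\lambda+\eta,\delta-\eta,\sv)$ survives.
\end{itemize}
\end{lemma}

\section{Analysis of the critical value through the growth index}\label{s_index}

\subsection{The critical curve and three estimates}

Multiplying the three rates by a constant affects neither survival nor the sign of $\log\varphi$. Unless stated otherwise, we therefore work with the rates
\[
(\beta,\delta,1-\beta),\qquad \beta\in(0,1],\ \delta>0.
\]
We write $\varphi(\beta,\delta)$ for the corresponding index, and define the \textbf{critical curve}
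\[
\delta_c(\beta):=\sup\{\delta>0:\ \varphi(\beta,\delta)\ge1\}.
\]
Lemma~\ref{lem_index}(b) gives $\delta_c(\beta)\le\beta$. Our first estimate goes in the other direction.

\begin{proposition}\label{prop_cap}
For all $\beta\in(0,1]$, we have $\delta_c(\beta)\ge\beta\,(1+\beta g/2)^{-2}$.
\end{proposition}

The other two estimates concern pivotal particles.

\begin{definition}
Fix $T>0$. For a target $z\in\Z^d$ and $t\in[0,T]$, let
\[
A_t:=\xi_t,\qquad B_t:=\{y:\ (y,t)\to(z,T)\}.
\]
A site $x$ is \textbf{pivotal} at time $t$ if $A_t\cap B_t=\{x\}$. For an event $E$ depending on the target, let $\Q(E):=\sum_z\P(E)$. Define
\begin{align*}
n(t)&:=\sum_x\Q(A_t\cap B_t=\{x\}),\\
a(t)&:=\frac1D\sum_{x\sim y}\Q(A_t\cap B_t=\{x\},\ y\in A_t),\\
b(t)&:=\frac1D\sum_{x\sim y}\Q(A_t\cap B_t=\{x\},\ y\in B_t).
\end{align*}
\end{definition}

Since $\Q(A_t\cap B_t\ne\varnothing)=F(T)$, we have
\begin{equation}\label{eq_trivial}
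a(t)+b(t)\le n(t)\le F(T).
\end{equation}
The sets $A_t$ and $B_t-z$ are independent, with the laws of $\xi_t$ and $\xi_{T-t}$. Translating by $-z$ and exchanging their roles shows that $b(t)=a(T-t)$. We can thus set
\[
N_0:=\int_0^Tn(t)\,\mathrm dt,\qquad N_1:=\int_0^Ta(t)\,\mathrm dt=\int_0^Tb(t)\,\mathrm dt.
\]

\begin{proposition}\label{prop_der}
The quantity $F(T)$ is a differentiable function of $(\beta,\delta)$, with
\[
\frac{\partial F(T)}{\partial\delta}=-N_0,\qquad\frac{\partial F(T)}{\partial\beta}=N_0-2N_1.
\]
\end{proposition}

For $\ell>0$, define
\[
K_\ell:=3\sinh\ell-\ell e^{-\ell},\qquad \alpha_\ell(\beta):=\frac{\beta(1-e^{-\ell})}{D+\beta K_\ell}\in\Big(0,\frac1D\Big).
\]

\begin{proposition}\label{prop_piv}
If $\delta\le\beta$, then for all $\ell,T>0$,
\[
N_1\ge\alpha_\ell(\beta)\,\big(N_0-\ell F(T)\big).
\]
\end{proposition}

We postpone the proofs of the three propositions, and first derive the main theorems.

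\subsection{Strict monotonicity of the critical value}

\begin{lemma}\label{lem_slope}
For all $\ell>0$ and $0<\beta_1<\beta_2\le1$,
\[
0\le\delta_c(\beta_2)-\delta_c(\beta_1)\le\int_{\beta_1}^{\beta_2}\big(1-2\alpha_\ell(\beta)\big)\,\mathrm d\beta.
\]
In particular, $\delta_c$ is Lipschitz.
\end{lemma}

\begin{proof}
By~\eqref{eq_trivial} and Proposition~\ref{prop_der}, $F(T)$ is non-decreasing in $\beta$. This gives the first inequality.

For the second one, take $0<\delta_2<\delta_c(\beta_2)$, so that $\varphi(\beta_2,\delta_2)\ge1$ and $\delta_2<\beta_2$. Put
\[
\delta(\beta):=\delta_2-\int_\beta^{\beta_2}\big(1-2\alpha_\ell(r)\big)\,\mathrm dr.
\]
It suffices to show that $\delta(\beta_1)\le\delta_c(\beta_1)$, and we may assume that $\delta(\beta_1)>0$. Let $\beta_*$ be the smallest element of $[\beta_1,\beta_2]$ such that $\delta(\beta)\le\beta$ on $[\beta_*,\beta_2]$. Along the curve $(\beta,\delta(\beta))$ on this interval, Propositions~\ref{prop_der} and~\ref{prop_piv} give
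\[
\frac{\mathrm d}{\mathrm d\beta}F(T)=N_0-2N_1-(1-2\alpha_\ell)N_0=2(\alpha_\ell N_0-N_1)\le\ell F(T).
\]
Hence the value of $F(T)$ at $\beta_*$ is at least $e^{-\ell}$ times its value at $\beta_2$, for every $T$. It follows that $\varphi(\beta_*,\delta(\beta_*))\ge1$. Lemma~\ref{lem_index}(b) now gives $\delta(\beta_*)<\beta_*$, which forces $\beta_*=\beta_1$. So $\delta(\beta_1)\le\delta_c(\beta_1)$.
\end{proof}

We next return to the original parameters.

\begin{lemma}\label{lem_param}
The function $V(\beta):=(1-\beta)/\delta_c(\beta)$ is a decreasing homeomorphism from $(0,1]$ onto $[0,\infty)$, and
\[
\lambda_c(V(\beta))=\beta/\delta_c(\beta).
\]
\end{lemma}

\begin{proof}
The first claim holds because $\delta_c$ is continuous and non-decreasing, with $0<\delta_c(\beta)\le\beta$. Fix $\beta_0$, and let $\sv:=V(\beta_0)$ and $\lambda_0:=\beta_0/\delta_c(\beta_0)$. Up to a time change, the rates $(\lambda,1,\sv)$ correspond to
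\[
\beta=\frac{\lambda}{\lambda+\sv},\qquad\delta=\frac1{\lambda+\sv},
\]
and $\lambda=\lambda_0$ gives the point $(\beta_0,\delta_c(\beta_0))$.

If $\lambda<\lambda_0$, then $\beta\le\beta_0$ and $\delta>\delta_c(\beta_0)\ge\delta_c(\beta)$. So $\varphi<1$, and the process does not survive. If $\lambda>\lambda_0$, we get $\delta<\delta_c(\beta)$ in the same way. By continuity of $\delta_c$, this strict inequality persists for the point corresponding to the rates $(\lambda-\eta,1+\eta,\sv)$, if $\eta>0$ is small. The index of these rates is then at least $1$, and Lemma~\ref{lem_index}(c) gives survival for $(\lambda,1,\sv)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_bound}]
Write $\sv=V(\beta)$. By Lemma~\ref{lem_param}, we have $\beta=\lambda_c(\sv)/(\lambda_c(\sv)+\sv)$, and Proposition~\ref{prop_cap} gives $\lambda_c(\sv)\le(1+\beta g/2)^2$.
\end{proof}

The last ingredient is a random walk estimate, proved in the Appendix.

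\begin{lemma}\label{lem_green}
We have $Dg<2$ for $d\ge4$, and $Dg<1.232$ for $d\ge10$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm_mono}]
Continuity follows from Lemma~\ref{lem_param}. By the same lemma, it suffices to show that $\delta_c(\beta)/\beta$ is strictly decreasing on $(0,1]$ in case~(i), and on some interval $(0,\beta_0]$ in case~(ii). This function is locally Lipschitz. By Lemma~\ref{lem_slope} and Proposition~\ref{prop_cap}, for almost every $\beta$,
\[
\frac{\mathrm d}{\mathrm d\beta}\,\frac{\delta_c(\beta)}\beta=\frac1\beta\Big(\delta_c'(\beta)-\frac{\delta_c(\beta)}\beta\Big)\le\frac{1-(1+\beta g/2)^{-2}-2\alpha_\ell(\beta)}{\beta}.
\]
For $r\ge0$, we have
\[
1-(1+r/2)^{-2}=\frac{r(1+r/4)}{(1+r/2)^2}\le\frac r{1+3r/4}.
\]
Taking $r=\beta g$, we see that the derivative is negative as soon as
\begin{equation}\label{eq_cond}
\frac{D+\beta K_\ell}{2(1-e^{-\ell})}-\frac{3\beta}4<\frac1g.
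\end{equation}

If $d\ge4$, then $D/2<1/g$. Choosing first $\ell$ large and then $\beta_0$ small, we obtain~\eqref{eq_cond} for all $\beta\le\beta_0$. This proves~(ii).

If $d\ge10$, take $\ell=\log4$. Then $K_\ell=\frac{45}8-\frac14\log4<5.28$. For every $\beta\le1$, the left-hand side of~\eqref{eq_cond} is at most
\[
\tfrac23D+2.77\le\big(\tfrac23+\tfrac{2.77}{20}\big)D<0.806\,D.
\]
The right-hand side exceeds $D/1.232>0.811\,D$. This proves~(i).
\end{proof}

\begin{remark}\label{rem_other}
For $d=9$ and $\ell=\log(9/2)$, condition~\eqref{eq_cond} holds for all $\beta\le1$ provided that $g<0.0678$. Numerically $g(9)\approx1.06775-1$, but we do not include a certified evaluation.
\end{remark}

\subsection{Proof of the derivative formulas}

\begin{proof}[Proof of Proposition~\ref{prop_der}]
Write $\theta=(\beta,\delta)$, and indicate the dependence on $\theta$ by an index. Dynkin's formula and the backward equation $\partial_th^\theta_t=L_\theta h^\theta_t$ give
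\[
F_{\theta'}(T)-F_\theta(T)=\int_0^T\E_{\theta'}\big[(L_{\theta'}-L_\theta)h^\theta_{T-t}(\xi_t)\big]\,\mathrm dt.
\]
The generator is affine in $\theta$, with
\begin{align*}
(\partial_\delta L)f(A)&=\sum_{x\in A}[f(A\setminus x)-f(A)],\\
(\partial_\beta L)f(A)&=\frac1D\sum_{(x,y)\in\partial A}[f(A\cup y)-f((A\cup y)\setminus x)].
\end{align*}
For $f=h^\theta_{T-t}$, both expressions are bounded in absolute value by $e^T|A|$, by~\eqref{eq_incr}. The chain is non-explosive, so the law of $\xi_t$ is continuous in $\theta'$ for the total variation distance. Its moments are locally bounded. Letting $\theta'\to\theta$, we conclude that $F(T)$ is differentiable, with partial derivatives
\[
\int_0^T\E\big[(\partial L)h_{T-t}(A_t)\big]\,\mathrm dt,\qquad\partial\in\{\partial_\delta,\partial_\beta\}.
\]

Now $h_{T-t}(A)=\Q(A\cap B_t\ne\varnothing)$, and $B_t$ is independent of $A_t$. For a fixed set $B$ and $f(A)=\one\{A\cap B\neq\varnothing\}$, we find
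\begin{align*}
(\partial_\delta L)f(A)&=-\sum_x\one\{A\cap B=\{x\}\},\\
(\partial_\beta L)f(A)&=\frac1D\sum_{x\sim y}\one\{A\cap B=\{x\},\ y\notin A\cup B\}.
\end{align*}
When $A\cap B=\{x\}$, a neighbor of $x$ belongs to at most one of $A$ and $B$. The two integrands are therefore $-n(t)$ and $n(t)-a(t)-b(t)$.
\end{proof}

\section{Neighbors of a pivotal particle: proof of Proposition~\ref{prop_piv}}\label{s_pivotal}

In this section, $0<\delta\le\beta\le1$. We fix $t\in(0,T]$ and omit it from the notation. We first describe the past of a site that is pivotal at time $t$, and then show that a particle placed next to it has a good chance of staying there.

\subsection{The past of a pivotal particle}

\begin{definition}
For $s\le t$ and $x\in\Z^d$, let $H_s(x)$ be the event that no death or swap involves $x$ during $(s,t]$. Given a finite set $C\not\ni x$, let $(\zeta_r)_{s\le r\le t}$ be the process started at time $s$ from $C\cup x$. Let $\Gamma_s(x,C)$ be the event that:
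\begin{itemize}
\item $H_s(x)$ occurs;
\item no arrow pointing to $x$ during $(s,t]$ starts from a site that is occupied by $\zeta$ at that moment;
\item $\zeta_t\cap B_t=\{x\}$.
\end{itemize}
\end{definition}

These events only depend on the marks after time $s$. We claim that
\begin{equation}\label{eq_gamma}
\Gamma_s(x,C)=\Gamma_s(x,\varnothing)\cap\{C\cap B_s=\varnothing\},\qquad\Gamma_s(x,\varnothing)\subseteq\{x\in B_s\}.
\end{equation}
Indeed, on $\Gamma_s(x,\varnothing)$ we have $x\in B_r$ for all $r\in[s,t]$, and a path can only enter $x$ through an arrow. So a site $y\ne x$ belongs to $B_s$ exactly when some path from $(y,s)$ reaches the start of an arrow pointing to $x$ during $(s,t]$, or reaches $B_t\setminus x$ at time $t$. The claim follows by additivity.

For $s\le t$, define
\begin{align*}
m(s)&:=\sum_x\Q\big(x\in A_s,\ \Gamma_s(x,A_s\setminus x)\big),\\
j(s)&:=\frac1D\sum_{x\sim y}\Q\big(x\notin A_s,\ y\in A_s,\ \Gamma_s(x,A_s\setminus y)\big).
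\end{align*}
Note that $m(t)=n(t)$. Moreover, by~\eqref{eq_gamma},
\begin{equation}\label{eq_both}
\frac1D\sum_{x\sim y}\Q\big(x,y\in A_s,\ \Gamma_s(x,A_s\setminus x)\big)\le a(s).
\end{equation}

\begin{lemma}\label{lem_arrival}
The function $m$ is absolutely continuous on $[0,t]$, and $m'\le j+a$ almost everywhere.
\end{lemma}

\begin{proof}
Fix $x$. Let $\sigma$ be the last time in $(0,t]$ at which there is a death at $x$, a swap involving $x$, or an arrow to $x$ from a site occupied by $\xi$. Set $\sigma:=0$ if there is no such time. The event in the definition of $m(s)$ equals $\{A_t\cap B_t=\{x\},\ \sigma\le s\}$.

If $x$ is pivotal at time $t$ and $\sigma>0$, then $x\in A_\sigma$. So the mark at time $\sigma$ is an arrow from, or a swap with, a neighbor $y$ that was occupied just before. By the Mecke formula, $m$ is absolutely continuous, with
\[
m'(s)=\frac1D\sum_{x\sim y}\Big[\beta\,\Q\big(y\in A_s,\ \Gamma_s(x,A_s\setminus x)\big)+(1-\beta)\,\Q\big(y\in A_s,\ \Gamma_s(x,A_s^{xy}\setminus x)\big)\Big],
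\]
where $A^{xy}$ denotes $A$ with the states of $x$ and $y$ exchanged. The part of this sum where $x\in A_s$ is the left-hand side of~\eqref{eq_both}. When $x\notin A_s$, both $\Gamma$-events are contained in $\Gamma_s(x,A_s\setminus y)$, so the remaining part is at most $j(s)$.
\end{proof}

\subsection{Keeping a neighbor in place}

To keep a particle at a neighbor $y$ of $x$, we have to suppress the swaps at $y$. This alters the trajectories of other particles, and might connect them to the target. The next lemma shows that the resulting error is controlled by the probability that $y$ itself is connected to the target.

\begin{lemma}\label{lem_hold}
Let $x\sim y$, let $C$ be a finite set containing neither $x$ nor $y$, and let $s=t-u\in[0,t]$. For every target,
\[
\P\big(H_s(y)\cap\Gamma_s(x,C\cup y)\big)\ge e^{-u}\,\P\big(\Gamma_s(x,C)\big)-e^{u}\,\P\big(x,y\in B_s,\ C\cap B_s=\varnothing\big).
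\]
\end{lemma}

\begin{proof}
Write $\Gamma:=\Gamma_s(x,C)$, $\Gamma^+:=\Gamma_s(x,C\cup y)$ and $\Delta:=\Gamma\setminus\Gamma^+$. By~\eqref{eq_gamma}, we have $\Gamma^+\subseteq\Gamma$ and
\begin{equation}\label{eq_delta}
\Delta\subseteq\{x,y\in B_s,\ C\cap B_s=\varnothing\}.
\end{equation}
Call a mark \emph{special} if it is a death at $y$, a swap involving $y$, or an arrow pointing to $y$. Special marks occur at total rate $\rho:=\delta+(1-\beta)+\beta$. Let $\tau$ be the time of the first one after $s$.

Let $r\in(s,t]$, and let $\omega$ be a configuration with no special mark in $(s,r]$ and no mark at time $r$. Let $\omega'$ be obtained from $\omega$ by adding a special mark at time $r$. We claim that
\begin{equation}\label{eq_claim}
\omega'\in\Gamma^+\quad\Longrightarrow\quad\omega\in\Gamma.
\end{equation}
Let $\zeta$ be the process started at time $s$ from $C\cup x$ and driven by $\omega$. Let $\zeta'$ be started at time $s$ from $C\cup\{x,y\}$ and driven by $\omega'$. Before time $r$, we have $\zeta\subseteq\zeta'$, $y\notin\zeta$ and $y\in\zeta'$. Since $y$ is occupied in $\zeta'$, the added mark cannot empty any site of $\zeta'$ other than $y$, even if it is a swap. Hence $\zeta_r\subseteq\zeta'_r$, and the inclusion persists until time $t$. The set $B_t$ is the same for $\omega$ and $\omega'$, and $H_s(x)$ is preserved by removing a mark. This proves~\eqref{eq_claim}.

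Let $q(r):=\P(\tau>r,\ \Gamma)$. The Mecke formula and~\eqref{eq_claim} give, for $s\le r_1<r_2\le t$,
\[
\P(r_1<\tau\le r_2,\ \Gamma^+)\le\rho\int_{r_1}^{r_2}q(r)\,\mathrm dr.
\]
In other words, $-\mathrm dq(r)\le\rho\,q(r)\,\mathrm dr+\P(\tau\in\mathrm dr,\ \Delta)$. Multiplying by $e^{-\rho(t-r)}$ and integrating over $(s,t]$, we obtain
\[
q(t)\ge e^{-\rho u}\,\P(\Gamma)-\P(\tau\le t,\ \Delta).
\]
Consequently,
\[
\P(\tau>t,\ \Gamma^+)=q(t)-\P(\tau>t,\ \Delta)\ge e^{-\rho u}\,\P(\Gamma)-\P(\Delta).
\]

Finally, on $H_s(y)$ the process started from $C\cup\{x,y\}$ occupies $y$ throughout $[s,t]$. So the event $H_s(y)\cap\Gamma^+$ does not depend on the arrows pointing to $y$ during $(s,t]$, and
\[
\P(H_s(y)\cap\Gamma^+)=e^{\beta u}\,\P(\tau>t,\ \Gamma^+).
\]
We conclude using~\eqref{eq_delta}, together with $\beta\le1$ and $\rho-\beta=1+\delta-\beta\le1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_piv}]
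Let $x\sim y$. Suppose that at some time $s<t$ exactly one of these two sites is occupied, and sends an arrow to the other. Suppose also that the event
\[
E_s(x,y):=H_s(y)\cap\Gamma_s\big(x,(A_s\cup y)\setminus x\big)
\]
occurs. Then $x$ is pivotal at time $t$ and $y\in A_t$. Both sites remain occupied during $[s,t]$, so there is at most one such time $s$. The Mecke formula gives
\begin{equation}\label{eq_create}
a(t)\ge\frac\beta D\int_0^t\big(I_1(s)+I_2(s)\big)\,\mathrm ds,
\end{equation}
where
\begin{align*}
I_1(s)&:=\frac1D\sum_{x\sim y}\Q\big(x\in A_s,\ y\notin A_s,\ E_s(x,y)\big),\\
I_2(s)&:=\frac1D\sum_{x\sim y}\Q\big(x\notin A_s,\ y\in A_s,\ E_s(x,y)\big).
\end{align*}

We condition on $A_s$ and apply Lemma~\ref{lem_hold} with $C=A_s\setminus\{x,y\}$. On the error event of that lemma, the occupied one of $x,y$ is pivotal at time $s$, and the other belongs to $B_s$. So, for each of $I_1$ and $I_2$, the errors add up to at most $e^ub(s)$, where $u=t-s$. Using~\eqref{eq_both} for $I_1$ and Lemma~\ref{lem_arrival} for $I_2$, we get, for almost every $s$,
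\begin{align*}
I_1(s)&\ge e^{-u}\big(m(s)-a(s)\big)-e^ub(s),\\
I_2(s)&\ge e^{-u}j(s)-e^ub(s)\ge e^{-u}\big(m'(s)-a(s)\big)-e^ub(s).
\end{align*}

Assume that $t\ge\ell$. Since $I_1$ and $I_2$ are non-negative, we may restrict the integral in~\eqref{eq_create} to $u\le\ell$, and multiply $I_2$ by the weight $1-e^{u-\ell}\in[0,1]$. The terms involving $m$ then form an exact derivative:
\[
\int_0^\ell\Big[e^{-u}m(t-u)+(e^{-u}-e^{-\ell})\,m'(t-u)\Big]\mathrm du=(1-e^{-\ell})\,m(t).
\]
Recalling that $m(t)=n(t)$, we arrive at
\[
\frac D\beta\,a(t)\ge(1-e^{-\ell})\,n(t)-\int_0^\ell(2-e^{u-\ell})\big(e^{-u}a(t-u)+e^ub(t-u)\big)\,\mathrm du.
\]

If $T\le\ell$, the proposition is immediate from~\eqref{eq_trivial}. Otherwise, we integrate the last inequality over $t\in[\ell,T]$. By~\eqref{eq_trivial}, $\int_\ell^Tn(t)\,\mathrm dt\ge N_0-\ell F(T)$. Moreover,
\[
\int_0^\ell(2-e^{u-\ell})(e^{-u}+e^u)\,\mathrm du=K_\ell.
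\]
Hence $\frac D\beta N_1\ge(1-e^{-\ell})(N_0-\ell F(T))-K_\ell N_1$, which is the desired inequality.
\end{proof}

\section{A capacity submartingale: proof of Proposition~\ref{prop_cap}}\label{s_capacity}

Let $G(x,y)$ be the Green function of discrete-time simple random walk on $\Z^d$. It is symmetric and positive semi-definite, and satisfies
\begin{equation}\label{eq_G}
\frac1D\sum_{y:\,y\sim x}G(y,z)=G(x,z)-\one\{x=z\}.
\end{equation}
We have $G(x,x)=1+g$, and $G(x,y)=g$ when $x\sim y$.

\begin{definition}
Let $\kappa:=2/\beta-1\ge1$ and $M:=\kappa I+G$. The \textbf{regularized capacity} of a finite set $A$ is
\[
\mathrm{cap}(A):=\max_wJ(w),\qquad J(w):=2\sum_xw_x-\langle w,Mw\rangle,
\]
where the maximum is over real functions $w$ vanishing outside $A$.
\end{definition}

Since $J(w)\le\sum_x(2w_x-w_x^2)$, we have $0\le\mathrm{cap}(A)\le|A|$. Also, $\mathrm{cap}(\{0\})=1/\mu$, where $\mu:=M(0,0)=\kappa+1+g$.

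\begin{lemma}\label{lem_cap}
If $\delta\le\beta(1+\beta g/2)^{-2}$, then $L\,\mathrm{cap}(A)\ge0$ for every finite set $A$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop_cap}]
For $\delta$ as in Lemma~\ref{lem_cap}, Dynkin's formula gives $F(t)\ge\E[\mathrm{cap}(\xi_t)]\ge1/\mu$ for all $t$. Hence $\varphi(\beta,\delta)\ge1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_cap}]
Let $w$ be the maximizer for $A$, so that $Mw=1$ on $A$. Put $\psi:=1-Gw$. Then $\psi=\kappa w$ on $A$, and $\psi=1-Mw$ outside $A$. By~\eqref{eq_G},
\begin{equation}\label{eq_psi}
\frac1D\sum_{y:\,y\sim x}\psi_y=\psi_x+w_x=(\kappa+1)w_x,\qquad x\in A.
\end{equation}
For any finitely supported function $\eta$,
\[
J(w+\eta)-J(w)=2\langle\eta,1-Mw\rangle-\langle\eta,M\eta\rangle.
\]
Let $c:=(\kappa+1)/\mu=(1+\beta g/2)^{-1}$. We use this identity with $\eta=-w_x\one_x$ for a death, $\eta=cw_x\one_y$ for a birth, and $\eta=w_x(\one_y-\one_x)$ for a swap. In each case, $w+\eta$ vanishes outside the new set. We obtain, for $x\in A$ in the first line and $(x,y)\in\partial A$ in the other two,
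\begin{align}
\mathrm{cap}(A\setminus x)-\mathrm{cap}(A)&\ge-\mu w_x^2,\label{eq_c1}\\
\mathrm{cap}(A\cup y)-\mathrm{cap}(A)&\ge c\,\big(2w_x\psi_y-(\kappa+1)w_x^2\big),\label{eq_c2}\\
\mathrm{cap}((A\cup y)\setminus x)-\mathrm{cap}(A)&\ge2w_x\psi_y-2(\kappa+1)w_x^2.\label{eq_c3}
\end{align}

Set
\[
W:=\sum_{x\in A}w_x^2,\qquad W':=\frac1D\sum_{x,y\in A,\ x\sim y}w_x^2.
\]
Then $\frac1D\sum_{(x,y)\in\partial A}w_x^2=W-W'$. By~\eqref{eq_psi} and the inequality $2w_xw_y\le w_x^2+w_y^2$,
\[
\frac1D\sum_{(x,y)\in\partial A}w_x\psi_y=(\kappa+1)W-\frac\kappa D\sum_{x,y\in A,\ x\sim y}w_xw_y\ge(\kappa+1)W-\kappa W'.
\]
Summing~\eqref{eq_c1}, \eqref{eq_c2} and~\eqref{eq_c3} with their rates now yields
\[
L\,\mathrm{cap}(A)\ge-\delta\mu W+\beta c\big[(\kappa+1)W-(\kappa-1)W'\big]+2(1-\beta)W'.
\]
Since $\kappa+1=c\mu$ and $\beta(\kappa-1)=2(1-\beta)$, the right-hand side equals
\[
\mu(\beta c^2-\delta)\,W+2(1-\beta)(1-c)\,W'.
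\]
Both terms are non-negative.
\end{proof}

\section{Appendix}

\subsection{Proofs of Lemma~\ref{lem_index} and Lemma~\ref{lem_green}}

\begin{proof}[Proof of Lemma~\ref{lem_index}]
Here the rates $(\lambda,\delta,\sv)$ are general. Part~(a) follows from $\P(\xi_t\ne\varnothing)\le F(t)$.

For~(b), we may take $\delta=\lambda$. Let $e(A)\le|A|$ be the number of ordered pairs of neighbors in $A$, divided by $D$. Births occur at total rate $\lambda(|A|-e(A))$, and each increases $e$ by at least $2/D$. Each occupied pair is destroyed at rate at most $2(\lambda+\sv)$. Hence
\[
L|A|=-\lambda e(A),\qquad Le(A)\ge\frac{2\lambda}D|A|-2\Big(\frac\lambda D+\lambda+\sv\Big)e(A).
\]
Let $c:=\frac\lambda2(\frac\lambda D+\lambda+\sv)^{-1}<\frac12$ and $f(A):=|A|-c\,e(A)$. Then $|A|/2\le f(A)\le|A|$ and $Lf\le-(2c\lambda/D)f$. So $F(t)$ decays exponentially.

For~(c), we follow the strategy of~\cite{Swart}. Let $r:=\log\varphi\ge0$. For $\theta>r$, set
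\[
Z_\theta:=\int_0^\infty e^{-\theta t}F(t)\,\mathrm dt,\qquad R_\theta(A):=\frac1{Z_\theta}\int_0^\infty e^{-\theta t}h_t(A)\,\mathrm dt.
\]
We have $(\theta-r)^{-1}\le Z_\theta<\infty$ and $0\le R_\theta(A)\le|A|$. The backward equation gives
\[
LR_\theta(A)=\theta R_\theta(A)-|A|/Z_\theta.
\]
Let $h$ be a pointwise limit of $R_\theta$ along a sequence $\theta\downarrow r$. Only finitely many jumps are possible from each state, so $Lh=rh\ge0$. Moreover, $h(\varnothing)=0$ and $h(\{0\})=1$, and by~\eqref{eq_incr}, adding a particle increases $h$ by an amount in $[0,1]$.

Fix $A$, and let
\[
U_-:=\sum_{x\in A}[h(A)-h(A\setminus x)],\qquad U_+:=\frac1D\sum_{(x,y)\in\partial A}[h(A\cup y)-h(A)].
\]
Let $L'$ be the generator with rates $(\lambda+\eta,\delta-\eta,\sv)$. Then
\[
L'h(A)=Lh(A)+\eta(U_-+U_+)\ge\eta(U_-+U_+).
\]
For $(x,y)\in\partial A$, both $h(A)$ and $h((A\cup y)\setminus x)$ lie between $h(A\setminus x)$ and $\min\{h(A\cup y),\,h(A\setminus x)+1\}$. It follows that every jump from $A$ changes $h$ by at most $1$. It also follows that the absolute values of these changes, weighted by their rates under $L'$, add up to at most $(\lambda+\delta+\sv)(U_-+U_+)$.

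Take $\varepsilon:=\eta/(\lambda+\delta+\sv)<1$ and $f:=1-e^{-\varepsilon h}$. For $|s|\le1$, we have $1-e^{-\varepsilon s}\ge\varepsilon s-\varepsilon^2|s|$. Therefore
\[
L'f(A)\ge\varepsilon e^{-\varepsilon h(A)}\big[L'h(A)-\varepsilon(\lambda+\delta+\sv)(U_-+U_+)\big]\ge0.
\]
Under the new rates, this gives $\P(\xi_t\ne\varnothing)\ge\E[f(\xi_t)]\ge1-e^{-\varepsilon}$ for all $t$, so the process survives.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_green}]
Let $p_n$ be the probability that simple random walk is at its starting point after $2n$ steps, so that $g=\sum_{n\ge1}p_n$. We have $p_n=\E[S^{2n}]$, where $S=\frac1d\sum_i\cos k_i$ and the $k_i$ are independent and uniform on $[-\pi,\pi]$. Integrating by parts in each $k_i$, and using $\frac1d\sum_i\sin^2k_i\le1-S^2$, we get
\[
p_n=\frac{2n-1}{d^2}\sum_i\E\big[\sin^2(k_i)\,S^{2n-2}\big]\le\frac{2n-1}d\,(p_{n-1}-p_n).
\]
Equivalently, $(d-2)p_n\le(2n-1)p_{n-1}-(2n+1)p_n$. Summing over $n>N$ gives
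\begin{equation}\label{eq_tail}
g\le p_1+\dots+p_N+\frac{2N+1}{d-2}\,p_N.
\end{equation}
Since $p_1=1/D$ and $p_2=3(D-1)/D^3$, the case $N=2$ reads
\[
Dg\le1+\frac{3(D-1)}{D^2}\cdot\frac{d+3}{d-2}.
\]
The right-hand side decreases with $d$. It equals $1.72$ for $d=5$, and $1+\frac{741}{3200}<1.232$ for $d=10$.

For $d=4$, the numbers of closed walks of lengths $2$, $4$, $6$ and $8$ are $8$, $168$, $5120$ and $190120$. Then~\eqref{eq_tail} with $N=4$ gives
\[
g\le\frac8{8^2}+\frac{168}{8^4}+\frac{5120}{8^6}+\frac{11}2\cdot\frac{190120}{8^8}<0.248<\frac2D.\qedhere
\]
\end{proof}

\end{document}
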